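\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[On Sum's formula in the hit problem]
{On Sum's inductive formula in the Peterson hit problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55S10; Secondary 55S05}
\keywords{Steenrod squares, hit problem, Boolean functions}

\begin{abstract}
We give a short proof of Sum's formula
$\dim (QP_k)_n=(2^k-1)\dim (QP_{k-1})_m$ for the Steenrod indecomposables
of $P_k=\mathbb F_2[x_1,\ldots,x_k]$ in generic degrees. The proof covers
the whole range of the formula, including the boundary case $d_{k-1}=k-1$.
It represents classes by functions on $\mathbb F_2^k$ and shows that
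restriction to the $2^k-1$ hyperplanes gives an isomorphism.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{s1}

The mod-2 cohomology of an elementary abelian 2-group of rank $k$ is the
polynomial algebra $P_k=\mathbb F_2[x_1,\ldots,x_k]$ on generators of
degree 1. The Steenrod algebra $\mathcal A$ acts on it, the total square
$\sum_{i\geqslant0}Sq^i$ being the ring homomorphism with
$x_j\mapsto x_j+x_j^2$. Elements of $\mathcal A^+P_k=\sum_{i>0}Sq^i(P_k)$
are called \emph{hit}. Peterson's \emph{hit problem} asks for a basis of
\[
QP_k=P_k/\mathcal A^+P_k .
\]
We write $(P_k)_n$ and $(QP_k)_n$ for the parts of degree $n$, and $[f]$
for the class of $f$.

The problem is solved for $k\leqslant2$ by Peterson \cite{pe}, for $k=3$ by
Kameko \cite{ka} and for $k=4$ by Sum \cite{su15}. A general account is
given by Walker and Wood \cite{wwb}. Let $\mu(n)$ be the least number of
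integers of the form $2^i-1$ with sum $n$. Wood \cite{wo} proved that
$(QP_k)_n=0$ when $\mu(n)>k$. When $\mu(n)=k$, Kameko \cite{ka} obtained an
isomorphism $(QP_k)_n\to(QP_k)_{(n-k)/2}$ from the linear map
$\kappa=\widetilde{Sq}{}^0_*$. In any number of variables, this map sends a
monomial $Yy^2$ to $y$, where $Y$ is the product of all the variables, and
kills every monomial having an even exponent.

The next case, $\mu(n)=k-1$, was studied by Crabb and Hubbuck \cite{ch},
Repka and Selick \cite{rs}, Nam \cite{na}, Walker and Wood \cite{ww} and
Sum \cite{su10,su15}. Our subject is the following result.

\begin{thm}[Sum {\cite[Theorem 1.3]{su15}}]\label{thm1}
Let $d_1>d_2>\cdots>d_{k-2}\geqslant d_{k-1}\geqslant k-1\geqslant3$ be
integers, and put
\[
n=\sum_{i=1}^{k-1}(2^{d_i}-1),\qquad
m=\sum_{i=1}^{k-2}(2^{d_i-d_{k-1}}-1).
\]
Then $\dim(QP_k)_n=(2^k-1)\dim(QP_{k-1})_m$.
\end{thm}

The case $d_{k-2}>d_{k-1}\geqslant k$ goes back to Nam \cite{na}, and the
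case $d_{k-2}=d_{k-1}>k$ to \cite{su10}. The only earlier proof of the full
statement known to us is in \cite{su15}, from which recent work
\cite{su26} still quotes it. That proof uses Singer's criterion \cite{si}
to reduce each monomial to an explicit list. The reduction has fourteen
cases, twelve of them for $d_{k-1}=k-1$, and is followed by an elimination
to prove linear independence.

We prove Theorem \ref{thm1} by exhibiting an isomorphism. Let $W=(P_k)_1$
be the space of linear forms. For $0\ne\ell\in W$, let $x_i$ be the first
variable occurring in $\ell$. Let $\pi_\ell:P_k\to P_{k-1}$ be the algebra
map which kills $\ell$ and sends the variables other than $x_i$, in order,
to $x_1,\ldots,x_{k-1}$. It is a surjection of $\mathcal A$-modules with
kernel $\ell P_k$. Let $\alpha(a)$ be the number of ones in the binary
expansion of $a$.

\begin{thm}\label{thm2}
Let $k\geqslant2$ and $m>0$ satisfy $\alpha(m+k-2)\geqslant k-2$. Let
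$d\geqslant k-1$ and $n=(k-1)(2^d-1)+2^dm$. Then the maps
$\rho_\ell[f]=[\kappa^d\pi_\ell f]$ are the components of an isomorphism
\[
\rho:(QP_k)_n\longrightarrow\bigoplus_{0\ne\ell\in W}(QP_{k-1})_m .
\]
\end{thm}

The idea is to represent a class of degree $n$ by a function
$g:W\to(P_k)_m$ in such a way that $\rho_\ell$ becomes evaluation at
$\ell$, followed by reduction modulo $\ell$. Beyond Wood's criterion, all
the relations we need come from one identity for $Sq^1$. The boundary case
$d=k-1$ then costs one short lemma on multiplication by linear forms.

Several ingredients come from earlier work. The maps $\pi_\ell$ are the maps
$p_{(i;I)}$ of \cite{su15}. The identity in Lemma \ref{ops}(ii) is the
starting point of the proof of \cite[Lemma 3.5]{su15}. The indexing by
subsets in Lemma \ref{ops}(iii) corresponds to \cite[Lemma 3.4]{su15}; see
also \cite{ps}. The use of subspaces and flags in generic degrees goes back
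to \cite{ch}; see also \cite{ww}. What we add is the passage to functions
on $W$, the derivation of Lemma \ref{ops}(iii) from the $Sq^1$ identity,
and Lemma \ref{tensor}. No result of these papers is assumed. In
\cite[Theorem 1.4]{su15}, Theorem \ref{thm1} is combined with separate
computations in the remaining degrees to tabulate $\dim(QP_4)_n$. We do not
reprove those computations.

Section \ref{s2} collects three standard facts, with their proofs. Section
\ref{s3} proves the two theorems and gives an explicit basis of $(QP_k)_n$.

\section{Preliminaries}\label{s2}

\begin{nota}
We write $f\equiv f'$ when $f+f'$ is hit. Put $N=\{1,\ldots,k\}$ and
\[
X=x_1\cdots x_k,\qquad X_j=X/x_j,\qquad X_{ij}=X/(x_ix_j)\quad(i\ne j).
\]
Let $v_j:W\to\mathbb F_2$ be the coordinate functions, so that
$\ell=\sum_jv_j(\ell)x_j$. For $J\subseteq N$, put $v_J=\prod_{j\in J}v_j$.
\end{nota}

\begin{thm}[Wood \cite{wo}]\label{wood}
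A monomial of degree $a$ with exactly $e$ odd exponents is hit if
$\alpha(a+e)>e$.
\end{thm}

\begin{proof}
Write the monomial as $uy^2$, where $u$ is a product of $e$ distinct
variables, and let $b=\deg y$. With $\chi$ the conjugation of $\mathcal A$,
the standard $\chi$-trick gives
$uy^2=u\,Sq^b(y)\equiv\chi(Sq^b)(u)\,y$. The operation $\sum_i\chi(Sq^i)$
is multiplicative and sends $x_j$ to $x_j+x_j^2+x_j^4+\cdots$. So
$\chi(Sq^b)(u)=0$ unless $b+e$ is a sum of $e$ powers of 2. This is
excluded by $\alpha(b+e)=\alpha(a+e)>e$.
\end{proof}

\begin{lem}[Kameko \cite{ka}]\label{kam}
The map $\kappa$ sends hit polynomials to hit polynomials, and
$\kappa(fy^2)=\kappa(f)y$ for all polynomials $f,y$.
\end{lem}

\begin{proof}
The formula is clear for monomials, and both sides are additive in $f$ and
in $y$. Steenrod squares keep an even exponent even. Modulo monomials with
an even exponent, $Sq^a(Yy^2)$ is $Y(Sq^{a/2}y)^2$ for even $a$ and zero
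for odd $a$. Hence $\kappa Sq^{2b}=Sq^b\kappa$ and $\kappa Sq^{2b+1}=0$.
\end{proof}

Let $E$ be an $\mathbb F_2$-vector space. If $\ell_0=\sum_{j\in S}x_j$,
the indicator function of $\ell_0\in W$ is
\begin{equation}\label{delta}
\delta_{\ell_0}=\prod_{j\in S}v_j\prod_{j\notin S}(1+v_j)
=\sum_{J\supseteq S}v_J .
\end{equation}
So the $2^k$ functions $v_J$ form a basis of the functions
$W\to\mathbb F_2$. Every function $g:W\to E$ therefore has a unique
expansion
\[
g=\sum_{J\subseteq N}v_J\,g_J,\qquad g_J\in E .
\]
Each coefficient $g_J$ is a sum of values of $g$, and $g_\emptyset=g(0)$.
We say that $g$ has \emph{order at most $r$} if $g_J=0$ whenever $|J|>r$.
The next lemma is a case of the duality of Reed--Muller codes
\cite[Chapter 13]{ms}.

\begin{lem}\label{order}
Let $g:W\to E$ be a function.

{\rm i)} It has order at most $k-1$ if and only if $\sum_\ell g(\ell)=0$.

{\rm ii)} It has order at most $k-2$ if $\sum_\ell g(\ell)=0$ and
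$\sum_\ell\ell\otimes g(\ell)=0$ in $W\otimes E$.
\end{lem}

\begin{proof}
The sum $\sum_\ell v_J(\ell)=2^{k-|J|}$ vanishes in $\mathbb F_2$ unless
$J=N$. Hence $\sum_\ell g(\ell)=g_N$ and
$\sum_\ell\ell\otimes g(\ell)=\sum_jx_j\otimes(g_N+g_{N\setminus\{j\}})$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{s3}

Fix $k,m,d,n$ as in Theorem \ref{thm2}. For $t\geqslant0$, set
\[
n_t=(k-1)(2^t-1)+2^tm,\qquad Q_t=(QP_k)_{n_t}.
\]
Thus $n_0=m$, $n_d=n$ and $n_{t+1}=2n_t+k-1$. We state three lemmas, deduce
the theorems, and then prove the lemmas in Subsections
\ref{sub1}--\ref{sub3}.

\begin{lem}\label{ops}
Let $t\geqslant0$.

{\rm i)} The formula $\psi_j[f]=[X_jf^2]$ defines linear maps
$\psi_1,\ldots,\psi_k:Q_t\to Q_{t+1}$, whose images together span
$Q_{t+1}$.

{\rm ii)} For $s\geqslant1$ and $f\in(P_k)_{n_t-1}$, we have
$\sum_{j=1}^k\psi_j^s[x_jf]=0$.

{\rm iii)} The composite $\psi_{j_1}\cdots\psi_{j_d}:Q_0\to Q_d$ depends
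only on the set $J=\{j_1,\ldots,j_d\}$.
\end{lem}

Denote this composite by $\psi_J$. Let $F$ be the space of functions
$g:W\to(P_k)_m$ of order at most $d$ with $g(0)=0$. Define a linear map
\[
\Psi:F\longrightarrow(QP_k)_n,\qquad
\Psi(g)=\sum_{1\leqslant|J|\leqslant d}\psi_J[g_J].
\]

\begin{lem}\label{Psi}
The map $\Psi$ is surjective, and the following hold for $g\in F$.

{\rm i)} $\rho_\ell\Psi(g)=[\pi_\ell\,g(\ell)]$ for every $\ell\ne0$.

{\rm ii)} If there is a function $h:W\to(P_k)_{m-1}$ of order at most $d-1$
with $g(\ell)\equiv\ell\,h(\ell)$ for all $\ell$, then $\Psi(g)=0$.
\end{lem}

\begin{lem}\label{tensor}
If the multiplication map $W\otimes(P_k)_{m-1}\to(P_k)_m$ sends $\theta$ to
a hit polynomial, then $\theta$ is a sum of tensors $\ell\otimes y$ with
each product $\ell y$ hit.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm2}]
The map $\rho$ is well defined by Lemma \ref{kam}.

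\emph{Surjectivity.} Take $\ell_0\ne0$ and a monomial $y\in(P_k)_m$. As
$m>0$, some variable $x_j$ divides $y$. The function
\begin{equation}\label{section}
g=(\delta_{\ell_0}+\delta_{x_j})\,y
\end{equation}
vanishes at $0$ and its values sum to zero. It lies in $F$ by Lemma
\ref{order}(i), because $d\geqslant k-1$. Since $\pi_{x_j}(y)=0$, Lemma
\ref{Psi}(i) shows that $\rho\Psi(g)$ has the entry $[\pi_{\ell_0}y]$ in
position $\ell_0$ and zero elsewhere. Such elements span the target of
$\rho$.

\emph{Injectivity.} Any element of the kernel has the form $\Psi(g)$, and
then $\pi_\ell\,g(\ell)$ is hit for every $\ell\ne0$. The map $\pi_\ell$ is
a surjection of $\mathcal A$-modules, so every hit polynomial in $P_{k-1}$
is the image of a hit polynomial in $P_k$. As $\ker\pi_\ell=\ell P_k$, we
can choose $h:W\to(P_k)_{m-1}$ with
\begin{equation}\label{gh}
g(\ell)\equiv\ell\,h(\ell)\qquad\text{for all }\ell\in W.
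\end{equation}
The value $h(0)$ is arbitrary here, since $g(0)=0$. By Lemma \ref{Psi}(ii),
it is enough to arrange that $h$ has order at most $d-1$.

If $d\geqslant k$, choose $h(0)$ so that $\sum_\ell h(\ell)=0$. Then $h$
has order at most $k-1\leqslant d-1$.

If $d=k-1$, then
$\sum_\ell\ell\,h(\ell)\equiv\sum_\ell g(\ell)=0$ by Lemma \ref{order}(i).
Applying Lemma \ref{tensor} and collecting terms with the same first
factor, we get
\[
\sum_\ell\ell\otimes h(\ell)=\sum_\ell\ell\otimes h'(\ell)
\]
with every $\ell\,h'(\ell)$ hit. Replace $h$ by $h+h'$. This preserves
\eqref{gh} and gives $\sum_\ell\ell\otimes h(\ell)=0$. Now choose $h(0)$ so
that $\sum_\ell h(\ell)=0$, which disturbs neither condition. By Lemma
\ref{order}(ii), $h$ has order at most $k-2=d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $d=d_{k-1}$, so that $n=(k-1)(2^d-1)+2^dm$ and $d\geqslant k-1$. The
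number $m+k-2=\sum_{i=1}^{k-2}2^{d_i-d}$ is a sum of $k-2$ distinct powers
of 2. Also $m>0$, because $k\geqslant4$ gives $d_1>d_2\geqslant d$. So
Theorem \ref{thm2} applies, and $W$ has $2^k-1$ nonzero elements.
\end{proof}

Expanding \eqref{section} by \eqref{delta} gives explicit generators.

\begin{corl}
Let $B$ be a set of monomials representing a basis of $(QP_{k-1})_m$. For
$b\in B$ and $\emptyset\ne S\subseteq N$, let $b_S\in P_k$ be $b$ rewritten,
in order, in the variables $x_i$ with $i\ne\min S$. Choose a variable $x_j$
dividing $b_S$, and put $e(S,b)=\sum_J\psi_J[b_S]$, where $J$ runs over the
subsets of $N$ containing exactly one of the sets $S$ and $\{j\}$. Then the
classes $e(S,b)$ form a basis of $(QP_k)_n$.
\end{corl}

\begin{proof}
The class $e(S,b)$ is $\Psi(g)$ for the function \eqref{section} with
$\ell_0=\sum_{i\in S}x_i$ and $y=b_S$. Its image under $\rho$ is $[b]$ in
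position $\ell_0$ and zero elsewhere.
\end{proof}

\subsection{Proof of Lemma \ref{ops}}\label{sub1}

We first show:
\begin{itemize}
\item[$(*)$] A monomial of degree $n_{t+1}$ with $e\leqslant k-2$ odd
exponents is hit.
\end{itemize}
Indeed, $n_{t+1}+k-2=2^{t+1}(m+k-2)+(2^{t+1}-1)$, so
$\alpha(n_{t+1}+k-2)>k-2$. Adding 1 to an integer raises $\alpha$ by at
most 1. Hence $\alpha(n_{t+1}+e)>e$, and Theorem \ref{wood} gives $(*)$.

i) For $a>0$ and $f\in(P_k)_{n_t-a}$, the Cartan formula gives
\[
X_j(Sq^af)^2=Sq^{2a}(X_jf^2)+\sum_{b=1}^{a}Sq^{2b}(X_j)\,(Sq^{a-b}f)^2 .
\]
Every monomial in the $b$-th summand has $k-1-2b$ odd exponents, so it is
hit by $(*)$. Thus $\psi_j$ is well defined. The number of odd exponents of
a monomial of degree $n_{t+1}$ is congruent to $k-1$ modulo 2, so it is not
$k$. By $(*)$, such a monomial is either hit or of the form $X_jy^2$. This
proves the spanning assertion.

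ii) We have $\psi_j^s[y]=[X_j^{2^s-1}y^{2^s}]$. Since $Sq^1$ is a
derivation with $Sq^1x_j=x_j^2$,
\[
\sum_jX_j^{2^s-1}(x_jf)^{2^s}=\sum_jx_jX^{2^s-1}f^{2^s}
=Sq^1\big(X^{2^s-1}f^{2^s}\big).
\]

iii) Let $i\ne j$ and $y\in(P_k)_{n_t}$. Apply (ii), with $t+1$ in place of
$t$, to $f=X_{ij}y^2$. Here $x_if=X_jy^2$ and $x_jf=X_iy^2$. For
$u\ne i,j$, the monomials of $x_uf$ have $k-3$ odd exponents, so $[x_uf]=0$
by $(*)$. Therefore
\[
\psi_i^s\psi_j=\psi_j^s\psi_i\qquad
\text{on every }Q_t,\text{ for all }s\geqslant1 .
\]
The case $s=1$ says that the $\psi_j$ commute. The case $s=2$ then reads
$\psi_i^2\psi_j=\psi_i\psi_j^2$. In a product $\prod_{j\in J}\psi_j^{a_j}$
with all $a_j>0$, we may therefore move a unit from any exponent greater
than 1 to any other exponent. These moves connect all such products with
$\sum_ja_j=d$. \qed

\subsection{Proof of Lemma \ref{Psi}}\label{sub2}

By Lemma \ref{ops}(i), the classes $\psi_J[f]=\Psi(v_Jf)$, with
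$1\leqslant|J|\leqslant d$ and $f\in(P_k)_m$, span $Q_d$. So $\Psi$ is
surjective.

i) Let $x_i$ be the first variable occurring in $\ell$. We claim that
$\kappa\pi_\ell(X_j)=v_j(\ell)$ for all $j$. For $j=i$, both sides are 1,
as $\pi_\ell(X_i)$ is the product of all the variables of $P_{k-1}$. For
$j\ne i$,
\[
\pi_\ell(X_j)=\pi_\ell(x_iX_{ij})
=\sum_{u\ne i}v_u(\ell)\,\pi_\ell(x_uX_{ij}).
\]
The term $u=j$ is $v_j(\ell)\pi_\ell(X_i)$. Every other term omits the
variable $\pi_\ell(x_j)$ and is killed by $\kappa$. This proves the claim.

Lemma \ref{kam} now gives $\kappa\pi_\ell(X_jf^2)=v_j(\ell)\,\pi_\ell f$.
Using this $d$ times, and $v_j^2=v_j$, we obtain
$\rho_\ell\psi_J[f]=v_J(\ell)[\pi_\ell f]$. Take $f=g_J$ and sum over $J$.

ii) The function $\ell\mapsto\ell\,h(\ell)$ lies in $F$, and its difference
from $g$ has hit values. That difference has hit coefficients, so $\Psi$
kills it. We may thus assume that $g(\ell)=\ell\,h(\ell)$. By linearity, we
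may also assume that $h=v_If$, with $|I|\leqslant d-1$ and
$f\in(P_k)_{m-1}$. Then $g=\sum_jv_{I\cup\{j\}}\,x_jf$. Since
$d-|I|\geqslant1$, parts (iii) and (ii) of Lemma \ref{ops} give
\[
\Psi(g)=\sum_j\psi_{I\cup\{j\}}[x_jf]
=\Big(\prod_{i\in I}\psi_i\Big)\sum_j\psi_j^{d-|I|}[x_jf]=0 .
\]
This completes the proof. \qed

\subsection{Proof of Lemma \ref{tensor}}\label{sub3}

Let $T\subseteq W\otimes(P_k)_{m-1}$ be the span of the tensors
$\ell\otimes y$ with $\ell y$ hit. The hit polynomials of degree $m$ are
spanned by the elements $Sq^a(x_jz)$ with $a>0$, and each of these is
divisible by $x_j$. So multiplication maps $T$ onto the hit polynomials of
degree $m$. It remains to show that $T$ contains the kernel of
multiplication.

Multiplication sends each basis tensor $x_i\otimes y$, with $y$ a monomial,
to a monomial. Its kernel is therefore spanned by the sums of two basis
tensors with the same product, that is, by the elements
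$x_i\otimes x_jz+x_j\otimes x_iz$ with $z\in(P_k)_{m-2}$. Fix such a $z$.
For every $\ell\in W$, the tensor
\[
\tau(\ell)=\ell\otimes(\ell z+Sq^1z)
\]
has product $Sq^1(\ell z)$, so it lies in $T$. Hence
\[
x_i\otimes x_jz+x_j\otimes x_iz=\tau(x_i+x_j)+\tau(x_i)+\tau(x_j)
\]
lies in $T$ as well. \qed

\end{document}
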